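\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sprod}{\mathbin{\widehat\otimes}}

\title[Symmetric KSZ inequalities]{Symmetric Kahane--Salem--Zygmund Inequalities and a Degree-Free Khinchin Estimate}
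\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B28, 60G15; Secondary 05B20, 42C10, 60F05}
\keywords{Kahane--Salem--Zygmund inequality, symmetric multilinear form, unimodular coefficients, Khinchin inequality, Wiener chaos, Hadamard matrix}

\begin{document}

\begin{abstract}
Let $S_{m,n}^{\sym}$ be the least norm of a real symmetric $m$-linear form on $\ell_\infty^n$ with coefficients $\pm1$, and let $C_m^{\sym}=\sup_n S_{m,n}^{\sym}/n^{(m+1)/2}$. Pellegrino, Raposo and Teixeira placed $C_m^{\sym}$ between constant multiples of $\sqrt{m!}/m$ and $\sqrt{m!}$. We prove that, for every $m\ge2$,
\[
 C_m^{\sym}\ge0.539\,\frac{\sqrt{m!}}{\sqrt m}.
\]
The proof rests on a Khinchin inequality for Walsh polynomials with evenly spread coefficients and moderate supremum norm, whose constant does not depend on the degree. In the other direction, for $n\ge m^{15}$ we construct signs showing that
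\[
 S_{m,n}^{\sym}\le C_1m^{-1/4}\sqrt{m!}\,n^{(m+1)/2},
\]
with $C_1$ absolute. Without symmetry, we show that in every degree the normalized minimum lies asymptotically between $0.539$ and $1$. The exact order of $C_m^{\sym}$ remains open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $m\ge2$ and $n\ge1$ be integers, and write $[n]:=\{1,\ldots,n\}$. We consider real forms
\[
 A(x^{(1)},\ldots,x^{(m)})
 =\sum_{i_1,\ldots,i_m=1}^n a_{i_1,\ldots,i_m}x^{(1)}_{i_1}\cdots x^{(m)}_{i_m},
 \qquad
 \|A\|:=\sup_{x^{(j)}\in[-1,1]^n}|A(x^{(1)},\ldots,x^{(m)})|.
\]
Such a form is \emph{unimodular} if all its coefficients are $\pm1$, and \emph{symmetric} if they are invariant under permutations of the indices. Let $S_{m,n}$ be the least norm of a unimodular form, and $S_{m,n}^{\sym}$ the least norm of a symmetric unimodular form. For fixed $m$, the Kahane--Salem--Zygmund inequality \cite{Kahane,SalemZygmund} bounds both by a multiple of $n^{(m+1)/2}$. The question is how the multiple depends on the degree.

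In the symmetric case, set
\[
 C_m^{\sym}:=\sup_{n\ge1}\frac{S_{m,n}^{\sym}}{n^{(m+1)/2}}.
\]
A theorem of Boas \cite[Theorem~4]{Boas} gives $C_m^{\sym}=O(\sqrt{m\log m}\,\sqrt{m!})$. The best estimates known to us are those of Pellegrino, Raposo and Teixeira \cite[Theorem~A]{PRT}:
\begin{equation}\label{eq:PRT}
 \left(\sqrt{\frac2e}+o(1)\right)\frac{\sqrt{m!}}m\le C_m^{\sym}\le C_0\sqrt{m!},
\end{equation}
where $C_0$ is absolute. Their upper bound uses random signs. Their lower bound uses Parseval's identity in dimension $n\sim m^2/2$, and they show that identifying variables in blocks and keeping the square-free Walsh level cannot improve the factor $m^{-1}$. They leave open whether $\inf_m C_m^{\sym}/\sqrt{m!}>0$.

Another source of lower bounds is the Bohnenblust--Hille inequality on the Boolean cube. If $B_m$ is its optimal constant in degree $m$, then applying it to $A(x,\ldots,x)$ and letting $n\to\infty$ gives $C_m^{\sym}\ge c\sqrt{(m-1)!}/B_m$. The recent polynomial estimates for $B_m$, due to Ivanisvili \cite{Ivanisvili} and to Slote, Tseng and Volberg \cite{STV}, reach $B_m=O(m^{2.943})$, which does not recover \eqref{eq:PRT}. Theorem~\ref{thm:A} proves unconditionally the bound that would follow from the boundedness of $B_m$. Throughout,
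\[
 \kappa:=\sqrt{\frac8\pi}\,\frac{\Gamma(3/4)}{\Gamma(1/4)}=0.5393\ldots.
\]

\begin{maintheorem}[The symmetric constant]\label{thm:A}
For every $m\ge2$,
\begin{equation}\label{eq:main-lower}
 C_m^{\sym}\ge\liminf_{n\to\infty}\frac{S_{m,n}^{\sym}}{n^{(m+1)/2}}
 \ge\kappa\,\frac{\sqrt{m!}}{\sqrt m}.
\end{equation}
Moreover, there is an absolute constant $C_1$ such that
\begin{equation}\label{eq:main-upper}
 \frac{S_{m,n}^{\sym}}{n^{(m+1)/2}}\le C_1\,\frac{\sqrt{m!}}{m^{1/4}}
 \qquad\text{whenever}\qquad
 n\ge m^{15}\quad\text{or}\quad n\le\frac{m^2}{36\log m}.
\end{equation}
\end{maintheorem}

Thus the gap in \eqref{eq:PRT} is reduced from a factor of order $m$ to one of order $m^{1/2}$. For the limit $n\to\infty$, the gap is of order $m^{1/4}$, and the scale $\sqrt{m!}$ is not the correct one. We do not close either gap. In particular, \eqref{eq:main-upper} omits a range of dimensions, so it does not improve the upper bound for the supremum $C_m^{\sym}$. It shows that, for large $m$, a positive answer to the question of \cite{PRT} could come only from that range.

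For the unrestricted problem, Pellegrino and Raposo \cite[Theorem~1.1]{PellegrinoRaposo} proved that $S_{m,n}\le(1+o(1))n^{(m+1)/2}$ for fixed $m$. Bounding $S_{m,n}$ from below is the $m$-dimensional Gale--Berlekamp switching problem. The lower bounds known to us decay with the degree: Ara\'ujo and Pellegrino \cite{AraujoPellegrino} obtained a constant of order $m^{-0.365}$ from the multilinear Bohnenblust--Hille estimates of \cite{BPS}. Our method removes this decay in high dimension.

\begin{maintheorem}[The unrestricted comparison]\label{thm:B}
For every $m\ge2$,
\[
 \kappa\le\liminf_{n\to\infty}\frac{S_{m,n}}{n^{(m+1)/2}}
 \le\limsup_{n\to\infty}\frac{S_{m,n}}{n^{(m+1)/2}}\le1.
\]
\end{maintheorem}

Only the first inequality is new. The two theorems together bound the cost of symmetry from both sides.

\begin{corollary}[The price of symmetry in high dimension]\label{cor:price}
For every $m\ge2$,
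\[
 \kappa\,\frac{\sqrt{m!}}{m^{1/2}}
 \le\liminf_{n\to\infty}\frac{S_{m,n}^{\sym}}{S_{m,n}}
 \le\limsup_{n\to\infty}\frac{S_{m,n}^{\sym}}{S_{m,n}}
 \le\frac{C_1}{\kappa}\,\frac{\sqrt{m!}}{m^{1/4}}.
\]
\end{corollary}

The lower bounds start from the classical inequality
\[
 \|A\|\ge\sum_{i=1}^n|A(e_i,x,\ldots,x)|,\qquad x\in\{-1,1\}^n.
\]
Averaging over $x$ produces $L^1$ norms of polynomials of degree $m-1$, and comparing these with $L^2$ norms ordinarily costs a factor exponential in $m$. However, if $\|A\|=O(n^{(m+1)/2})$, then each of these polynomials, once normalized in $L^2$, has supremum norm $O(n)$. A product of three normalized, evenly spread factors would reach size $n^{3/2}$. We show that the polynomials therefore have no correlation with such products, and deduce that as $n\to\infty$ they behave like \emph{quadratic} polynomials in Gaussian variables. The comparison of norms then costs only the constant $\kappa$.

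For the upper bound, we list the indices of each monomial in increasing order and multiply signs attached to consecutive pairs. After exponential weighting, the triangular matrix of these signs can be given almost the least possible operator norm. The form is then estimated as a matrix product.

\section{Partition norms of flat tensors}

For $a\in(\R^N)^{\otimes k}$, let $\|a\|_2$ be its Euclidean norm, $|a|_\infty$ the largest modulus of an entry, and $\|a\|$ its norm as a $k$-linear form on $\ell_\infty^N$. If $a$ is symmetric and $j\in\{2,3\}$, define
\[
 \|a\|_{(j)}:=\sup\langle a,w_1\otimes\cdots\otimes w_j\rangle,
\]
where $w_1,\ldots,w_j$ range over tensors of Euclidean norm at most one whose orders are positive and add up to $k$. If $k<j$, put $\|a\|_{(j)}:=0$. These are maxima of the partition norms used by Lata\l a \cite{Latala}. Clearly
\begin{equation}\label{eq:norm-order}
 \|a\|_{(3)}\le\|a\|_{(2)}\le\|a\|_2 .
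\end{equation}
If the positions of $a$ are divided into two nonempty groups, the resulting matrix has operator norm at most $\|a\|_{(2)}$.

We use hypercontractivity in the following form \cite[Chapters~9 and~11]{ODonnell}. If $F$ is a polynomial of degree at most $d$ in independent uniform signs, or in independent standard Gaussian variables, then
\begin{equation}\label{eq:hyper}
 \|F\|_{L^p}\le(p-1)^{d/2}\|F\|_{L^2}\qquad(p\ge2).
\end{equation}
A symbol such as $K_d$ denotes a constant depending only on its subscript.

\begin{lemma}\label{lem:representation}
Let $w\in(\R^N)^{\otimes r}$, where $r\ge1$, satisfy $|w|_\infty\le\tau N^{-r/2}$. There are random vectors $y\in\R^N$ and $x^{(2)},\ldots,x^{(r)}\in\{-1,1\}^N$ such that
\[
 w=\E\bigl[y\otimes x^{(2)}\otimes\cdots\otimes x^{(r)}\bigr],
 \qquad
 \E\|y\|_\infty\le7^{(r-1)/2}\,\tau N^{-3/8}.
\]
\end{lemma}

\begin{proof}
Take the $x^{(s)}$ independent and uniform, and put
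\[
 y_i:=\sum_{i_2,\ldots,i_r}w_{i,i_2,\ldots,i_r}x^{(2)}_{i_2}\cdots x^{(r)}_{i_r}.
\]
(For $r=1$ this means $y=w$.) Orthogonality gives the identity, and also $\|y_i\|_{L^2}\le\tau N^{-1/2}$. By \eqref{eq:hyper},
\[
 \E\|y\|_\infty\le\Bigl(\sum_{i=1}^N\E y_i^8\Bigr)^{1/8}
 \le N^{1/8}\,7^{(r-1)/2}\,\tau N^{-1/2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:three-block}
Let $a\in(\R^N)^{\otimes k}$ be symmetric, with $|a|_\infty\le LN^{-k/2}$ and $\|a\|\le LN$. Then
\[
 \|a\|_{(3)}\le K_kLN^{-1/32}.
\]
\end{proposition}

\begin{proof}
We may assume $k\ge3$. Let $w_1,w_2,w_3$ have positive orders $k_1,k_2,k_3$ with sum $k$, and $\|w_s\|_2\le1$. Given $\tau>0$, write $w_s=u_s+v_s$, where $u_s$ keeps the entries of modulus at most $\tau N^{-k_s/2}$ and $v_s$ keeps the others. Then $v_s$ has at most $\tau^{-2}N^{k_s}$ nonzero entries. We have
\[
 w_1\otimes w_2\otimes w_3
 =u_1\otimes u_2\otimes u_3
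 +v_1\otimes w_2\otimes w_3+u_1\otimes v_2\otimes w_3+u_1\otimes u_2\otimes v_3.
\]
Each of the last three terms has Euclidean norm at most one and at most $\tau^{-2}N^k$ nonzero entries. By Cauchy--Schwarz, its inner product with $a$ has modulus at most $L/\tau$.

For the first term, represent $u_1,u_2,u_3$ independently by Lemma~\ref{lem:representation}. This gives
\[
 |\langle a,u_1\otimes u_2\otimes u_3\rangle|
 \le\|a\|\,K_k\tau^3N^{-9/8}\le K_kL\tau^3N^{-1/8}.
\]
Take $\tau=N^{1/32}$.
\end{proof}

\section{Quadratic limits in Wiener chaos}

Write $u\sprod v$ for the symmetrization of $u\otimes v$. It satisfies $\|u\sprod v\|_2\le\|u\|_2\|v\|_2$. We show that, asymptotically, a tensor with small norm $\|\cdot\|_{(3)}$ is a linear combination of tensors with small norm $\|\cdot\|_{(2)}$ and of products of two such tensors.

\begin{lemma}\label{lem:product}
If $u$ and $v$ are symmetric tensors of positive orders, then
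\[
 \|u\sprod v\|_{(3)}\le\|u\|_{(2)}\|v\|_2+\|u\|_2\|v\|_{(2)}.
\]
\end{lemma}

\begin{proof}
Fix admissible $w_1,w_2,w_3$. They divide the positions into three nonempty blocks. The number $\langle u\sprod v,w_1\otimes w_2\otimes w_3\rangle$ is an average of inner products in which $u$ occupies a set $P$ of positions and $v$ occupies its complement. One of $P$ and $P^c$ meets at least two blocks. By symmetry, suppose that $P$ does, and choose a block $B$ meeting $P$. Then $P\setminus B$ is also nonempty.

Let $w$ be the factor on $B$ and $w'$ the product of the other two. Group the indices in $P\cap B$, $P\setminus B$, $P^c\cap B$ and $P^c\setminus B$ into multi-indices $\alpha,\beta,\gamma,\delta$; an empty group gives a multi-index with a single value. The inner product becomes
\[
 \sum_{\alpha,\beta,\gamma,\delta}u_{\alpha\beta}\,v_{\gamma\delta}\,w_{\alpha\gamma}\,w'_{\beta\delta}
 =\langle w,\,u\,w'\,v^{\mathsf T}\rangle,
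\]
where the four tensors are read as matrices. Its modulus is at most
$\|u\|_{\op}\|v\|_{\op}\|w\|_2\|w'\|_2\le\|u\|_{(2)}\|v\|_2$.
\end{proof}

Fix dimensions $N_\nu$, $\nu\ge1$, and a free ultrafilter $\mathcal U$ on the positive integers. For $k\ge1$, let $\mathcal H_k$ be the ultraproduct of the spaces $\operatorname{Sym}^k(\R^{N_\nu})$. Its elements are the bounded sequences $a=(a_\nu)$, modulo those with $\lim_{\mathcal U}\|a_\nu\|_2=0$. It is a Hilbert space with $\langle a,b\rangle=\lim_{\mathcal U}\langle a_\nu,b_\nu\rangle$. The product $\sprod$ is defined termwise, and by \eqref{eq:norm-order} the formula $\|a\|_{(j)}:=\lim_{\mathcal U}\|a_\nu\|_{(j)}$ defines continuous seminorms. Set
\[
 \mathcal P_k:=\{a\in\mathcal H_k:\|a\|_{(2)}=0\}.
\]
In particular, $\mathcal P_1=\mathcal H_1$. Let $\mathcal Q_k$ be the closed span of $\mathcal P_k$ and of the products $u\sprod v$ with $u\in\mathcal P_r$, $v\in\mathcal P_{k-r}$ and $1\le r<k$.

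\begin{proposition}\label{prop:structure}
For every $k\ge1$, one has $\mathcal Q_k=\{a\in\mathcal H_k:\|a\|_{(3)}=0\}$.
\end{proposition}

\begin{proof}
The seminorm $\|\cdot\|_{(3)}$ vanishes on $\mathcal Q_k$, by \eqref{eq:norm-order} and Lemma~\ref{lem:product}. Conversely, suppose $\|a\|_{(3)}=0$, and let $b$ be the component of $a$ orthogonal to $\mathcal Q_k$. Then $\|b\|_{(3)}=0$.

Assume that $\sigma:=\|b\|_{(2)}>0$. For every $\nu$ in some member of $\mathcal U$, there are unit tensors $u_\nu,v_\nu$, of orders $r$ and $k-r$ independent of $\nu$, such that
\[
 \langle b_\nu,u_\nu\otimes v_\nu\rangle=\|b_\nu\|_{(2)}=:\sigma_\nu>\sigma/2.
\]
By maximality, the contraction of $b_\nu$ with $v_\nu$ equals $\sigma_\nu u_\nu$. Hence $u_\nu$ is symmetric, and for tensors $w,w'$ of positive orders adding up to $r$,
\[
 \sigma_\nu\langle u_\nu,w\otimes w'\rangle=\langle b_\nu,w\otimes w'\otimes v_\nu\rangle.
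\]
Thus $\sigma_\nu\|u_\nu\|_{(2)}\le\|b_\nu\|_{(3)}$, and $u=(u_\nu)$ belongs to $\mathcal P_r$. In the same way, $v=(v_\nu)\in\mathcal P_{k-r}$. It follows that $u\sprod v\in\mathcal Q_k$, although $\langle b,u\sprod v\rangle=\sigma>0$. This is a contradiction.

Therefore $b\in\mathcal P_k\subset\mathcal Q_k$, and so $b=0$.
\end{proof}

We now recall three facts about Wiener chaos \cite[Chapters~2, 5 and~6]{NourdinPeccati}. Let $g$ be a standard Gaussian vector in $\R^N$. For a symmetric tensor $a$ of order $k$, let $I_k(a)$ be its multiple Wiener--It\^o integral, and let $I_0$ be the identity on scalars. We write $u\otimes_rv$ for the contraction of $r$ pairs of indices, and $u\sprod_rv$ for its symmetrization.

\begin{enumerate}[label=\textup{(W\arabic*)}]
\item $I_k(a)$ is a polynomial of degree at most $k$ in $g$, depends linearly on $a$, and satisfies $\|I_k(a)\|_{L^2}^2=k!\|a\|_2^2$. If $a$ vanishes whenever two indices coincide, then $I_k(a)=\langle a,g^{\otimes k}\rangle$.
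\item For symmetric $u,v$ of orders $k,\ell$,
\[
 I_k(u)I_\ell(v)=\sum_{r=0}^{\min(k,\ell)}r!\binom kr\binom\ell r I_{k+\ell-2r}(u\sprod_rv).
\]
\item (Nualart--Peccati \cite{NualartPeccati}, Peccati--Tudor \cite{PeccatiTudor}.) Let $F_\nu=(I_{k_j}(p_{j,\nu}))_{j=1}^J$, with $J$ and the orders $k_j\ge1$ fixed. Suppose that the covariance matrices converge and that $\|p_{j,\nu}\otimes_rp_{j,\nu}\|_2\to0$ for all $j$ and $1\le r<k_j$. Then $F_\nu$ converges in law to a centered Gaussian vector.
\end{enumerate}

A contraction is a matrix product. Hence, for $u,v$ as in (W2),
\begin{equation}\label{eq:contraction}
 \|u\otimes_rv\|_2\le\|u\|_{(2)}\|v\|_2\qquad(1\le r<k,\ r\le\ell).
\end{equation}

\begin{proposition}\label{prop:quadratic-limit}
Fix $d\ge1$, and let
\[
 X_\nu=\mu_\nu+\sum_{k=1}^dI_k(a_{k,\nu}),\qquad a_{k,\nu}\in\operatorname{Sym}^k(\R^{N_\nu}).
\]
Suppose that the numbers $\mu_\nu$ and $\|a_{k,\nu}\|_2$ are bounded and that $\|a_{k,\nu}\|_{(3)}\to0$ for each $k$. Given $\delta>0$, there are a subsequence, random variables $Y_\nu$, and a polynomial $Y$ of degree at most two in finitely many independent standard Gaussian variables such that, along the subsequence,
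\[
 \|X_\nu-Y_\nu\|_{L^2}\le\delta,\qquad
 \E|Y_\nu|\to\E|Y|,\qquad \Var Y_\nu\to\Var Y.
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:structure}, each $a_k=(a_{k,\nu})$ lies within $\delta/(2d\sqrt{d!})$ of a finite linear combination of the generators of $\mathcal Q_k$. List as $p_j\in\mathcal P_{k_j}$, $1\le j\le J$, all the elements that occur in these combinations, either alone or as factors. Put
\[
 F_{j,\nu}:=I_{k_j}(p_{j,\nu}),\qquad \gamma_{ij}:=\lim_{\mathcal U}\E F_{i,\nu}F_{j,\nu}.
\]
Expand $F_{i,\nu}F_{j,\nu}$ by (W2). By \eqref{eq:contraction} and (W1), the terms with $1\le r<\max(k_i,k_j)$ tend to zero in $L^2$ along $\mathcal U$. What remains is the term $r=0$ and, if $k_i=k_j$, the constant term. Thus
\[
 \lim_{\mathcal U}\bigl\|I_{k_i+k_j}(p_{i,\nu}\sprod p_{j,\nu})-(F_{i,\nu}F_{j,\nu}-\gamma_{ij})\bigr\|_{L^2}=0.
\]
Replacing also $\mu_\nu$ by its limit, we obtain a fixed polynomial $q$ on $\R^J$, of degree at most two, such that $Y_\nu:=q(F_{1,\nu},\ldots,F_{J,\nu})$ satisfies
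\[
 \lim_{\mathcal U}\|X_\nu-Y_\nu\|_{L^2}\le\delta/2.
\]

Only finitely many limits along $\mathcal U$ are involved. We may therefore choose a subsequence along which $\|X_\nu-Y_\nu\|_{L^2}\le\delta$, $\|p_{j,\nu}\|_{(2)}\to0$ and $\E F_{i,\nu}F_{j,\nu}\to\gamma_{ij}$. By \eqref{eq:contraction} and (W3), the vectors $(F_{j,\nu})_j$ converge in law to a centered Gaussian vector $Z$. By \eqref{eq:hyper}, the $Y_\nu$ are bounded in $L^4$, so their first absolute moments and their variances converge to those of $Y:=q(Z)$. Finally, $Z$ is a linear image of a standard Gaussian vector.
\end{proof}

\begin{remark}[Relation with limit laws of Gaussian polynomials]
Decomposing a Gaussian polynomial into nearly Gaussian factors is an idea of De and Servedio \cite{DeServedio}. Herry, Malicet and Poly \cite{HMP} proved that limit laws of Gaussian polynomials of bounded degree are again laws of such polynomials, and bounded the degree of the limit in terms of directional influences; see also \cite{Assaad}. Proposition~\ref{prop:quadratic-limit} is a statement of the same kind, adapted to the norm that Proposition~\ref{prop:three-block} controls.
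\end{remark}

\section{A degree-free Khinchin inequality}

The constant $\kappa$ comes from the quadratic case.

\begin{lemma}\label{lem:quadratic}
If $Y$ is a real polynomial of degree at most two in finitely many independent standard Gaussian variables, then $\E|Y|\ge\kappa\sqrt{\Var Y}$.
\end{lemma}

\begin{proof}
After a rotation, $Y=\mu+\sum_j(\lambda_jg_j^2+\beta_jg_j)$. Then $\sigma^2:=\Var Y=\sum_j(2\lambda_j^2+\beta_j^2)$, and computing the Gaussian integrals gives
\[
 |\E e^{itY}|^{-4}
 =\prod_j(1+4\lambda_j^2t^2)\exp\left\{\frac{2\beta_j^2t^2}{1+4\lambda_j^2t^2}\right\}
 \ge\prod_j(1+4\lambda_j^2t^2+2\beta_j^2t^2)\ge1+2\sigma^2t^2.
\]
Since $|y|=\frac2\pi\int_0^\infty(1-\cos ty)\,t^{-2}\,dt$, it follows that
\[
 \E|Y|\ge\frac2\pi\int_0^\infty\frac{1-(1+2\sigma^2t^2)^{-1/4}}{t^2}\,dt
 =\frac{\sqrt2\,\sigma}{\pi}\int_0^\infty(1+s^2)^{-5/4}\,ds.
\]
Here we substituted $s=\sqrt2\,\sigma t$ and integrated by parts. The last integral equals $2\sqrt\pi\,\Gamma(3/4)/\Gamma(1/4)$.
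\end{proof}

A function $G:\{-1,1\}^N\to\R$ has the Walsh expansion $G(x)=\sum_{E\subset[N]}\widehat G(E)\prod_{i\in E}x_i$, and we use the same formula for $x\in\R^N$. Unless a Gaussian argument is displayed, means and variances of $G$ refer to the uniform measure on the cube.

We need the invariance principle of Mossel, O'Donnell and Oleszkiewicz \cite{MOO}; see also \cite[Section~11.6]{ODonnell}. Let $G_\nu$ have uniformly bounded degrees and variances, and suppose that $\max_i\sum_{E\ni i}\widehat G_\nu(E)^2\to0$. Then, for every Lipschitz function $\psi:\R\to\R$,
\begin{equation}\label{eq:invariance}
 \E\psi(G_\nu)-\E\psi(G_\nu(g))\longrightarrow0,
\end{equation}
where $g$ is a standard Gaussian vector.

\begin{theorem}\label{thm:khinchin}
Given $d\ge1$, $L\ge1$ and $\varepsilon>0$, there is $N_0$ with the following property. If $N\ge N_0$ and $G:\{-1,1\}^N\to\R$ has degree at most $d$ and satisfies
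\begin{equation}\label{eq:hypotheses}
 |\widehat G(E)|\le LN^{-|E|/2}\quad(E\subset[N]),
 \qquad \|G\|_\infty\le LN,
\end{equation}
then
\[
 \E|G|\ge\kappa\sqrt{\Var G}-\varepsilon.
\]
\end{theorem}

\begin{proof}
Suppose that $G_\nu$ are counterexamples in dimensions $N_\nu\to\infty$. Write
\[
 G_\nu(x)=\mu_\nu+\sum_{k=1}^d\langle a_{k,\nu},x^{\otimes k}\rangle,
\]
where $a_{k,\nu}$ is symmetric and vanishes whenever two indices coincide. Its other entries are the numbers $\widehat G_\nu(E)/k!$ with $|E|=k$. Hence
\[
 |\mu_\nu|\le L,\qquad |a_{k,\nu}|_\infty\le LN_\nu^{-k/2},\qquad \|a_{k,\nu}\|_2\le L.
\]

Since $G_\nu$ is affine in each variable, $|G_\nu|\le LN_\nu$ on the solid cube $[-1,1]^{N_\nu}$. For $x$ in that cube, $t\mapsto G_\nu(tx)$ is a polynomial of degree at most $d$ that is bounded by $LN_\nu$ on $[-1,1]$. Its coefficients $\langle a_{k,\nu},x^{\otimes k}\rangle$ therefore have modulus at most $K_dLN_\nu$. By the polarization formula, $\|a_{k,\nu}\|\le K_d'LN_\nu$. Proposition~\ref{prop:three-block} now gives
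\[
 \|a_{k,\nu}\|_{(3)}\longrightarrow0\qquad(1\le k\le d).
\]

By (W1), the variables $X_\nu:=G_\nu(g)$ satisfy the hypotheses of Proposition~\ref{prop:quadratic-limit}, and $\Var X_\nu=\Var G_\nu$. Apply that proposition with $\delta=\varepsilon/3$. Along the resulting subsequence, Lemma~\ref{lem:quadratic} yields
\[
 \E|X_\nu|\ge\E|Y|-\delta-o(1)\ge\kappa\sqrt{\Var Y}-\delta-o(1)
 \ge\kappa\sqrt{\Var G_\nu}-2\delta-o(1).
\]

Finally, \eqref{eq:hypotheses} gives $\Var G_\nu\le dL^2$ and $\sum_{E\ni i}\widehat G_\nu(E)^2\le dL^2/N_\nu$ for every $i$. Thus $\E|G_\nu|-\E|X_\nu|\to0$ by \eqref{eq:invariance}. Since $2\delta<\varepsilon$, this contradicts the choice of the $G_\nu$.
\end{proof}

\begin{remark}[The role of the supremum norm]
Let $G$ be the product of $d$ normalized sums of $n$ signs each, on disjoint sets of variables. It satisfies the first condition in \eqref{eq:hypotheses}, with $N=dn$ and $L=d^{d/2}$. It has variance one, $\|G\|_\infty=n^{d/2}$, and $\E|G|\to(2/\pi)^{d/2}$ as $n\to\infty$. Thus the second condition cannot be dropped. The case $d=2$ shows that $\kappa$ cannot be replaced by a number larger than $2/\pi=0.636\ldots$.
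\end{remark}

\section{Proof of the lower bound in Theorem~A}

We prove a mixed-norm estimate for all symmetric forms with bounded coefficients. Put
\[
 \mathcal M(A):=\sum_{i=1}^n\Bigl(\sum_{\substack{i_2,\ldots,i_m\in[n]\\ \text{pairwise distinct}}}a_{i,i_2,\ldots,i_m}^2\Bigr)^{1/2}.
\]

\begin{proposition}\label{prop:mixed}
Fix $m\ge2$ and $\varepsilon>0$. For all sufficiently large $n$, every symmetric $m$-linear form $A$ on $\ell_\infty^n$ with coefficients in $[-1,1]$ satisfies
\begin{equation}\label{eq:mixed}
 \|A\|\ge\kappa\sqrt{(m-1)!}\;\mathcal M(A)-\varepsilon n^{(m+1)/2}.
\end{equation}
\end{proposition}

\begin{proof}
Set $d:=m-1$. Since $\mathcal M(A)\le n^{(m+1)/2}$, we may assume that $\|A\|\le\sqrt{d!}\,n^{(m+1)/2}$. For $i\in[n]$, define
\[
 G_i(x):=n^{-d/2}A(e_i,x,\ldots,x),\qquad x\in\{-1,1\}^n.
\]
Then $G_i$ has degree at most $d$, and $\|G_i\|_\infty\le\sqrt{d!}\,n$.

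A tuple $(i_2,\ldots,i_m)$ contributes to $\widehat G_i(E)$ only if $E$ is the set of indices occurring in it an odd number of times. Such a tuple is an ordering of $E$ together with $(d-|E|)/2$ pairs of equal indices. There are at most $d!\,n^{(d-|E|)/2}$ such tuples, so
\[
 |\widehat G_i(E)|\le d!\,n^{-|E|/2}.
\]
Hence \eqref{eq:hypotheses} holds with $N=n$ and $L=d!$, for every $i$.

If $E=\{i_2,\ldots,i_m\}$ has $d$ elements, symmetry gives $\widehat G_i(E)=d!\,n^{-d/2}a_{i,i_2,\ldots,i_m}$. Each such set has $d!$ orderings, and therefore
\[
 \Var G_i\ge\sum_{|E|=d}\widehat G_i(E)^2
 =d!\,n^{-d}\sum_{\substack{i_2,\ldots,i_m\\ \text{pairwise distinct}}}a_{i,i_2,\ldots,i_m}^2.
\]

For each $x$, choosing $y_i=\pm1$ according to the sign of $G_i(x)$ gives
\[
 \|A\|\ge A(y,x,\ldots,x)=n^{d/2}\sum_{i=1}^n|G_i(x)|.
\]
Average over $x$ and apply Theorem~\ref{thm:khinchin} to each $G_i$. For large $n$,
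\[
 \|A\|\ge n^{d/2}\sum_{i=1}^n\bigl(\kappa\sqrt{\Var G_i}-\varepsilon\bigr)
 \ge\kappa\sqrt{d!}\;\mathcal M(A)-\varepsilon n^{(m+1)/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:main-lower}]
If $A$ is unimodular and $m$ is fixed, then
\[
 \mathcal M(A)=n\sqrt{n(n-1)\cdots(n-m+2)}=(1+o(1))\,n^{(m+1)/2}.
\]
Apply Proposition~\ref{prop:mixed} to a minimizer in each dimension. Let $n\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

\section{Triangular sign kernels}\label{sec:kernel}

In this section and the next, $m\ge2$, and the constants $C$, $c$ and those implied by $O(\cdot)$ are absolute. For $t>0$, let $h_+(t)$ be the least order of a Hadamard matrix that is at least $t$. Livinskyi's construction gives $h_+(t)-t=O(t^{1/6})$ for $t\ge1$; see \cite[\S~6]{BOS} and \cite[Section~1]{PRT}. We use only the consequence
\begin{equation}\label{eq:gap}
 h_+(t)\le\bigl(1+O(1/m)\bigr)t\qquad(t\ge cm^2).
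\end{equation}
Put
\[
 R:=m^5,\qquad T:=m^6.
\]
We first cut $[T]$ into about $m^3$ intervals, none of which carries much more than its share of the weight $e^{-t/R}$.

\begin{lemma}\label{lem:intervals}
There is a partition of $[T]$ into intervals $J_1,\ldots,J_q$, with $q\le m^3+2m^2$, and there are Hadamard orders $g_1,\ldots,g_q$, such that
\[
 |J_\alpha|\le g_\alpha\le Cm^4,
 \qquad
 g_\alpha e^{-t/R}\le\bigl(1+O(1/m)\bigr)m^2\quad(t\in J_\alpha).
\]
\end{lemma}

\begin{proof}
For each integer $0\le s<m^2$, let
\[
 U_s:=\{sm^4+1,\ldots,(s+1)m^4\},
 \qquad
 \ell_s:=\min\bigl\{\lceil m^2e^{s/m}\rceil,\,m^4\bigr\}.
\]
Cut $U_s$ into $\lceil m^4/\ell_s\rceil\le m^2e^{-s/m}+1$ intervals of length at most $\ell_s$, and assign to each of them the order $h_+(\ell_s)$. Since $\sum_{s\ge0}e^{-s/m}\le m+1$, the total number of intervals is at most $m^3+2m^2$.

We have $m^2\le\ell_s\le m^4$, and $\ell_se^{-t/R}\le\ell_se^{-s/m}\le m^2+1$ for $t\in U_s$. Now apply \eqref{eq:gap}.
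\end{proof}

Let $\Sigma$ be the $T\times T$ matrix with ones immediately above the diagonal and zeros elsewhere.

\begin{proposition}\label{prop:kernel}
For every integer $b\ge m^9$, there are $b\times b$ matrices $B_1,\ldots,B_T$ with entries $\pm1$ such that
\[
 \Lambda:=\sum_{t=1}^Te^{-t/(2R)}\,\Sigma^t\otimes B_t
 \qquad\text{satisfies}\qquad
 \|\Lambda\|_{\op}^2\le\bigl(1+O(1/m)\bigr)bR.
\]
\end{proposition}

\begin{proof}
With the notation of Lemma~\ref{lem:intervals}, set
\[
 Q:=h_+(m^3+2m^2),\qquad b':=\lceil b/Q\rceil,\qquad r_\alpha:=h_+(b'/g_\alpha).
\]
Since $Q\le Cm^3$ and $g_\alpha\le Cm^4$, we have $b'/g_\alpha\ge cm^2$. Thus \eqref{eq:gap} gives
\begin{equation}\label{eq:sizes}
 Q\le\bigl(1+O(1/m)\bigr)m^3,
 \qquad
 Qg_\alpha r_\alpha\le\bigl(1+O(1/m)\bigr)b.
\end{equation}

Let $v_1,\ldots,v_q$ be distinct columns of a Hadamard matrix of order $Q$. For each $\alpha$, let $w_t$, $t\in J_\alpha$, be distinct columns of a Hadamard matrix of order $g_\alpha$, and let $H_\alpha$ be a Hadamard matrix of order $r_\alpha$. For $t\in J_\alpha$, define
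\begin{align*}
 M_t&:=\text{the upper left $b'\times b'$ corner of }(w_tw_t^{\mathsf T})\otimes H_\alpha,\\
 B_t&:=\text{the upper left $b\times b$ corner of }(v_\alpha v_\alpha^{\mathsf T})\otimes M_t.
\end{align*}
These corners exist because $g_\alpha r_\alpha\ge b'$ and $Qb'\ge b$. All their entries are $\pm1$.

The matrices $v_\alpha v_\alpha^{\mathsf T}/Q$ are mutually orthogonal projections. For fixed $\alpha$, so are the matrices $w_tw_t^{\mathsf T}/g_\alpha$ with $t\in J_\alpha$. Passing to a submatrix does not increase the operator norm. Consequently,
\[
 \|\Lambda\|_{\op}
 \le Q\max_\alpha\Bigl\|\sum_{t\in J_\alpha}e^{-t/(2R)}\Sigma^t\otimes M_t\Bigr\|_{\op}
 \le Q\max_\alpha\max_{t\in J_\alpha}g_\alpha\sqrt{r_\alpha}\,e^{-t/(2R)},
\]
where we used $\|\Sigma^t\|_{\op}\le1$ and $\|H_\alpha\|_{\op}=\sqrt{r_\alpha}$. The square of the last expression is the maximum of
\[
 (Qg_\alpha r_\alpha)\cdot Q\cdot g_\alpha e^{-t/R}.
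\]
By \eqref{eq:sizes} and Lemma~\ref{lem:intervals}, this is at most $(1+O(1/m))\,b\,m^3m^2$.
\end{proof}

\section{Proof of the upper bound in Theorem~A}

The kernel of Section~\ref{sec:kernel} will supply most of the coefficients. The rest are chosen at random, by the usual argument (compare \cite[Section~1]{PRT}). For $\mathbf i\in[n]^m$, let $o(\mathbf i)$ be the size of its orbit under permutations of the positions.

\begin{lemma}\label{lem:random}
Let $\Omega\subset[n]^m$ be a union of orbits, and put $V:=\sum_{\mathbf i\in\Omega}o(\mathbf i)$. There is a symmetric form $A$ with coefficients $\pm1$ on $\Omega$ and $0$ elsewhere such that $\|A\|\le2\sqrt{mnV}$.
\end{lemma}

\begin{proof}
Give the orbits in $\Omega$ independent uniform signs. The norm is the maximum of $|A|$ over the $2^{mn}$ tuples of cube vertices. At each tuple, $A$ is a Rademacher sum whose variance is at most $\sum_{\mathcal O\subset\Omega}|\mathcal O|^2=V$. The maximal inequality for subgaussian variables gives
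\[
 \E\|A\|\le\sqrt{2V\log(2^{mn+1})}\le2\sqrt{mnV}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:large}
If $n\ge m^{15}$, then $S_{m,n}^{\sym}\le Cm^{-1/4}\sqrt{m!}\,n^{(m+1)/2}$.
\end{proposition}

\begin{proof}
Let $b:=\lceil n/T\rceil$. Then $b\ge m^9$ and $n\le bT\le(1+1/m)n$. Identify $[n]$ with a subset of $[T]\times[b]$, writing $i=(t_i,s_i)$, and call $t_i$ the \emph{cell} of $i$. Take the matrices of Proposition~\ref{prop:kernel}, and restrict $\Lambda$ to the rows and columns in $[n]$. For $t_i<t_j$, let $\eta_{ij}=\pm1$ be the $(s_i,s_j)$ entry of $B_{t_j-t_i}$. Thus
\[
 \Lambda_{ij}=
 \begin{cases}
 e^{-(t_j-t_i)/(2R)}\,\eta_{ij},&t_i<t_j,\\
 0,&t_i\ge t_j.
 \end{cases}
\]
Define the ordered form
\[
 W(x^{(1)},\ldots,x^{(m)}):=
 \sum_{t_{i_1}<\cdots<t_{i_m}}\eta_{i_1i_2}\eta_{i_2i_3}\cdots\eta_{i_{m-1}i_m}\,
 x^{(1)}_{i_1}\cdots x^{(m)}_{i_m}.
\]
Put $u_i:=e^{-t_i/(2R)}$, $v_i:=e^{-(T-t_i)/(2R)}$ and $D_j:=\operatorname{diag}(x^{(j)})$. Along each increasing sequence of cells, the exponential weights multiply to $e^{-T/(2R)}=e^{-m/2}$. Hence
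\[
 W(x^{(1)},\ldots,x^{(m)})=e^{m/2}\,u^{\mathsf T}D_1\Lambda D_2\Lambda\cdots\Lambda D_m\,v.
\]
The $D_j$ are contractions when $\|x^{(j)}\|_\infty\le1$. Also $\|u\|_2^2$ and $\|v\|_2^2$ are at most $b(R+1)$, and $bR\le(1+1/m)n/m$. Proposition~\ref{prop:kernel} therefore gives
\[
 \|W\|\le e^{m/2}\Bigl[\bigl(1+O(1/m)\bigr)\frac nm\Bigr]^{(m+1)/2}
 \le Ce^{m/2}\Bigl(\frac nm\Bigr)^{(m+1)/2}.
\]

Let $A_0$ be the sum of the $m!$ forms obtained by permuting the arguments of $W$. A tuple with pairwise distinct cells has exactly one increasing rearrangement. So $A_0$ is symmetric, with coefficient $\pm1$ on such tuples and $0$ on all others. Since $\sqrt{m!}\le Cm^{1/4}(m/e)^{m/2}$ by Stirling's formula,
\[
 \|A_0\|\le m!\,\|W\|\le Cm^{-1/4}\sqrt{m!}\,n^{(m+1)/2}.
\]

Let $\Omega$ be the set of tuples in which some cell is repeated. Then
\[
 |\Omega|\le\binom m2bn^{m-1}\le m^{-4}n^m.
\]
As $o(\mathbf i)\le m!$, Lemma~\ref{lem:random} provides a symmetric form $A_1$, with coefficients $\pm1$ on $\Omega$ and $0$ elsewhere, such that
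\[
 \|A_1\|\le2m^{-3/2}\sqrt{m!}\,n^{(m+1)/2}.
\]
The form $A_0+A_1$ is symmetric and unimodular, and has the required norm.
\end{proof}

In low dimension most orbits are small, and random signs suffice.

\begin{proposition}\label{prop:small}
If $n\le m^2/(36\log m)$, then $S_{m,n}^{\sym}\le Cm^{-1/4}\sqrt{m!}\,n^{(m+1)/2}$.
\end{proposition}

\begin{proof}
Let $\rho(\mathbf i)$ be the number of entries of $\mathbf i$ that repeat an earlier entry. Since $k!\ge2^{k-1}$, we have $o(\mathbf i)\le m!\,2^{-\rho(\mathbf i)}$.

Choose $\mathbf i\in[n]^m$ uniformly. Its first $\lceil m/2\rceil$ entries contain at least $m/4$ repetitions or at least $m/4$ distinct values. In the second case, each of the remaining $\lfloor m/2\rfloor\ge m/3$ entries is a repetition with conditional probability at least $m/(4n)$. Hence
\[
 \E\,2^{-\rho}\le2^{-m/4}+e^{-m^2/(24n)}\le Cm^{-3/2}.
\]
Apply Lemma~\ref{lem:random} with $\Omega=[n]^m$, for which $V\le Cm^{-3/2}\,m!\,n^m$.
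\end{proof}

Propositions~\ref{prop:large} and~\ref{prop:small} give \eqref{eq:main-upper} and complete the proof of Theorem~\ref{thm:A}.

\begin{remark}[Relation with earlier chain constructions]
Estimating a form as a product of diagonal and Hadamard matrices is the method of \cite[Lemma~2.1]{PellegrinoRaposo}. Pellegrino and Teixeira \cite[Theorem~C]{PellegrinoTeixeira} used chains of random unitary matrices to bound Sidon constants from below. There, a square-free coefficient is a sum over $m!$ orderings. Here the triangular support selects a single ordering, which keeps the coefficients unimodular. The threshold $m^{15}$ has not been optimized, but the construction needs relative accuracy $O(1/m)$ at each step and does not reach $n\asymp m^2$.
\end{remark}

\section{A test of the mixed estimate}

The next example shows that Proposition~\ref{prop:mixed} is sharp, in every degree, up to the factor $1/\kappa<2$.

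\begin{proposition}\label{prop:sharp}
Let $m\ge2$, let $b$ be a Hadamard order, and put $n=mb$. There is a symmetric form $A$ on $\ell_\infty^n$, with coefficients in $\{-1,0,1\}$, such that
\[
 \|A\|\le\sqrt{(m-1)!}\;\mathcal M(A)=m!\,(n/m)^{(m+1)/2}.
\]
Consequently, $\kappa$ cannot be replaced in \eqref{eq:mixed} by any number larger than $1$.
\end{proposition}

\begin{proof}
Split $[n]$ into $m$ blocks of size $b$, and let $H$ be a Hadamard matrix of order $b$. Let $D_j$ be the $b\times b$ diagonal matrix formed by the $j$th block of $x^{(j)}$. The form
\[
 W(x^{(1)},\ldots,x^{(m)}):=\mathbf 1^{\mathsf T}D_1HD_2\cdots HD_m\mathbf 1
\]
has norm at most $b^{(m+1)/2}$. Let $A$ be the sum of the $m!$ forms obtained by permuting its arguments, so that $\|A\|\le m!\,b^{(m+1)/2}$.

The coefficients of $A$ are $\pm1$ on the tuples meeting every block, and $0$ elsewhere. Each $i\in[n]$ is the first entry of $(m-1)!\,b^{m-1}$ such tuples. Hence $\mathcal M(A)=mb\sqrt{(m-1)!}\,b^{(m-1)/2}$, which gives the displayed identity. For the last assertion, let $b\to\infty$ and then $\varepsilon\to0$ in \eqref{eq:mixed}.
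\end{proof}

\begin{remark}[The remaining gap]
Proposition~\ref{prop:sharp} does not show that \eqref{eq:main-lower} has the right order, because its forms have many zero coefficients. It shows that an improvement in order must use more than the boundedness of the coefficients and the Euclidean norms of the slices.
\end{remark}

\section{Proof of Theorem~B}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The upper bound is \cite[Theorem~1.1]{PellegrinoRaposo}. For the lower bound, fix $m$ and $\varepsilon>0$, and put $d:=m-1$. Let $A$ be unimodular. We may assume that $\|A\|\le n^{(m+1)/2}$. Define
\[
 G_i(x^{(2)},\ldots,x^{(m)}):=n^{-d/2}A(e_i,x^{(2)},\ldots,x^{(m)}),
\]
a function of $N=dn$ signs. It has degree $d$ and exactly $n^d$ nonzero Walsh coefficients. They all lie on level $d$ and have modulus $n^{-d/2}=d^{d/2}N^{-d/2}$. Thus $\Var G_i=1$. Moreover, $\|G_i\|_\infty\le n\le N$, so \eqref{eq:hypotheses} holds with $L=d^{d/2}$. For all sufficiently large $n$, Theorem~\ref{thm:khinchin} gives
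\[
 \|A\|\ge n^{d/2}\sum_{i=1}^n\E|G_i|\ge(\kappa-\varepsilon)\,n^{(m+1)/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:price}]
Divide \eqref{eq:main-lower} by the upper bound in Theorem~\ref{thm:B}, and \eqref{eq:main-upper} by the lower bound in Theorem~\ref{thm:B}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AraujoPellegrino}
G. Ara\'ujo and D. Pellegrino,
\emph{A Gale--Berlekamp permutation-switching problem in higher dimensions},
European J. Combin. \textbf{77} (2019), 17--30.

\bibitem{Assaad}
O. J. Assaad,
\emph{Weak limits of multiple Wiener integrals: representation, extraction, and realization},
arXiv:2608.12492 (2026).

\bibitem{BPS}
F. Bayart, D. Pellegrino and J. B. Seoane-Sep\'ulveda,
\emph{The Bohr radius of the $n$-dimensional polydisk is equivalent to $\sqrt{(\log n)/n}$},
Adv. Math. \textbf{264} (2014), 726--746.

\bibitem{Boas}
H. P. Boas,
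\emph{Majorant series},
J. Korean Math. Soc. \textbf{37} (2000), 321--337.

\bibitem{BOS}
R. P. Brent, J.-A. H. Osborn and W. D. Smith,
\emph{Lower bounds on maximal determinants of binary matrices via the probabilistic method},
arXiv:1402.6817v6 (2016).

\bibitem{DeServedio}
A. De and R. A. Servedio,
\emph{A new central limit theorem and decomposition for Gaussian polynomials, with an application to deterministic approximate counting},
Probab. Theory Related Fields \textbf{171} (2018), 981--1044.

\bibitem{HMP}
R. Herry, D. Malicet and G. Poly,
\emph{Limit distributions for polynomials with independent and identically distributed entries},
arXiv:2412.06749 (2024).

\bibitem{Ivanisvili}
P. Ivanisvili,
\emph{Polynomial growth of Bohnenblust--Hille constants on the Hamming cube},
arXiv:2609.12427 (2026).

\bibitem{Kahane}
J.-P. Kahane,
\emph{Some Random Series of Functions}, 2nd ed.,
Cambridge University Press, Cambridge, 1985.

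\bibitem{Latala}
R. Lata\l a,
\emph{Estimates of moments and tails of Gaussian chaoses},
Ann. Probab. \textbf{34} (2006), 2315--2331.

\bibitem{MOO}
E. Mossel, R. O'Donnell and K. Oleszkiewicz,
\emph{Noise stability of functions with low influences: invariance and optimality},
Ann. of Math. (2) \textbf{171} (2010), 295--341.

\bibitem{NourdinPeccati}
I. Nourdin and G. Peccati,
\emph{Normal Approximations with Malliavin Calculus},
Cambridge University Press, Cambridge, 2012.

\bibitem{NualartPeccati}
D. Nualart and G. Peccati,
\emph{Central limit theorems for sequences of multiple stochastic integrals},
Ann. Probab. \textbf{33} (2005), 177--193.

\bibitem{ODonnell}
R. O'Donnell,
\emph{Analysis of Boolean Functions},
Cambridge University Press, New York, 2014.

\bibitem{PeccatiTudor}
G. Peccati and C. A. Tudor,
\emph{Gaussian limits for vector-valued multiple stochastic integrals},
in \emph{S\'eminaire de Probabilit\'es XXXVIII}, Lecture Notes in Math. 1857,
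Springer, Berlin, 2005, 247--262.

\bibitem{PellegrinoRaposo}
D. Pellegrino and A. Raposo Jr.,
\emph{Constants of the Kahane--Salem--Zygmund inequality asymptotically bounded by $1$},
J. Funct. Anal. \textbf{282} (2022), Paper No.~109293.

\bibitem{PRT}
D. M. Pellegrino, A. B. Raposo Jr. and E. V. Teixeira,
\emph{Symmetric Kahane--Salem--Zygmund inequalities and the supremum norm},
arXiv:2609.30663 (2026).

\bibitem{PellegrinoTeixeira}
D. M. Pellegrino and E. V. Teixeira,
\emph{Polynomial growth of complex polynomial Bohnenblust--Hille constants},
arXiv:2608.16584 (2026).

\bibitem{SalemZygmund}
R. Salem and A. Zygmund,
\emph{Some properties of trigonometric series whose terms have random signs},
Acta Math. \textbf{91} (1954), 245--301.

\bibitem{STV}
J. Slote, C.-K. Tseng and A. Volberg,
\emph{An $m^{2.943}$ Bohnenblust--Hille bound on the Boolean cube},
arXiv:2609.21144 (2026).

\end{thebibliography}
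\end{document}
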